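\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}

\title[The Arnold--Givental inequality for pairs]{The Arnold--Givental inequality for pairs of real Lagrangians and their components}
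\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau_0,\tau_1$ be anti-symplectic involutions of a closed symplectic manifold which preserve a common Riemannian metric, and let $L_i$ be any union of components of $\Fix(\tau_i)$. We prove that
\[
\#\big(\phi(L_0)\cap L_1\big)\ \geq\ \dim_{\F_2}H_*(L_0\cap L_1;\F_2)
\]
for every Hamiltonian diffeomorphism $\phi$ with $\phi(L_0)\pitchfork L_1$. The case $\tau_0=\tau_1$, $L_0=L_1=\Fix(\tau_0)$ is the Arnold--Givental conjecture, proved by Bai, Shelukhin, Wang and Xu. Our argument applies their Floer theory to an auxiliary manifold, made from a Grassmannian bundle and a mapping torus. We also give an open four-manifold with an anti-symplectic involution whose fixed locus is a displaceable torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $b(Y)=\dim_{\F_2}H_*(Y;\F_2)$. Bai, Shelukhin, Wang and Xu \cite[Theorem A]{BSWX} recently settled the Arnold--Givental conjecture. They showed that the whole fixed locus $L$ of an anti-symplectic involution of a closed symplectic manifold satisfies
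\begin{equation}\label{eq:AG}
\#(\phi(L)\cap L)\geq b(L)
\end{equation}
whenever $\phi$ is Hamiltonian and the intersection is transverse. Their paper also records an announcement of a proof by Hirschi and Porcelli. Earlier cases are due to Givental \cite{Giv}, Oh \cite{Oh}, Frauenfelder \cite{Frau}, Fukaya--Oh--Ohta--Ono and Lazzarini; see \cite[Section 1]{BSWX} for the history.

Two questions are not answered by \eqref{eq:AG}. The first concerns a single component of $L$. The inequality does not prevent such a component from being displaced from itself, since its image may meet the other components instead. The general Lagrangian Floer theory over finite fields of Rabah \cite{Rab} gives lower bounds for a connected Lagrangian $L\subset X$, but they assume unobstructedness and lose a term coming from the kernel of $H_*(L)\to H_*(X)$.

The second question concerns two different involutions. Answering a question of Oh, Iriyeh, Sakai and Tasaki \cite{IST} considered two transverse real forms, with minimal Maslov numbers at least $3$, of a monotone Hermitian symmetric space of compact type. They proved that the Floer differential vanishes, so that no Hamiltonian isotopy lowers the number of transverse intersection points.

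Our main result answers both questions on every closed symplectic manifold.

\begin{thma}\label{thm:main}
Let $(X,\omega)$ be a closed symplectic manifold, and let $\tau_0,\tau_1$ be anti-symplectic involutions of $X$ which preserve a common Riemannian metric. For $i=0,1$, let $L_i$ be a union of connected components of $\Fix(\tau_i)$. If $\phi$ is a Hamiltonian diffeomorphism and $\phi(L_0)$ is transverse to $L_1$, then
\[
\#(\phi(L_0)\cap L_1)\geq b(L_0\cap L_1).
\]
\end{thma}

The hypothesis holds if $\tau_1\tau_0$ has finite order, and in particular if the involutions commute. It also holds for any two anti-holomorphic isometric involutions of a closed K\"ahler manifold. Thus the intersection bound of \cite{IST} needs neither symmetry, nor monotonicity, nor a condition on Maslov numbers. For example, it holds for the pairs of real flag manifolds whose intersections are described in \cite{IIOST}.

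The Lagrangians $L_0$ and $L_1$ meet cleanly, and the bound is attained whenever $L_0\cap L_1$ has an $\F_2$-perfect Morse function (Lemma \ref{lem:clean}). The common metric cannot be omitted: take for $\tau_0$ a reflection of $S^2$, and for $\tau_1$ its conjugate by a Hamiltonian diffeomorphism which makes the equator cross itself many times.

\begin{cora}\label{cor:comp}
Inequality \eqref{eq:AG} holds for each connected component $L$ of the fixed locus of an anti-symplectic involution of a closed symplectic manifold. In particular, no component is Hamiltonian displaceable.
\end{cora}

\begin{cora}\label{cor:fix}
Let $\sigma$ be a symplectomorphism of a closed symplectic manifold $X$ which preserves a Riemannian metric. If $\phi$ is Hamiltonian and all fixed points of $\phi\sigma$ are nondegenerate, then $\#\Fix(\phi\sigma)\geq b(\Fix(\sigma))$.
\end{cora}

Corollary \ref{cor:comp} is the case $\tau_0=\tau_1$. For Corollary \ref{cor:fix}, apply Theorem \ref{thm:main} on $(X\times X,\omega\oplus-\omega)$ to $\tau_0(x,y)=(\sigma^{-1}y,\sigma x)$, $\tau_1(x,y)=(y,x)$ and $\mathrm{id}\times\phi$.

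The Arnold--Givental conjecture is sometimes stated for a compact fixed locus in an arbitrary symplectic manifold, for instance in \cite[Conjecture 1]{IST}. In that form it is false.

\begin{thma}\label{thm:open}
There is a noncompact symplectic four-manifold with an anti-symplectic involution whose fixed locus is a torus that can be displaced by a compactly supported Hamiltonian diffeomorphism.
\end{thma}

\subsection{Overall strategy}
An approximation argument lets us assume that $\sigma=\tau_1\tau_0$ has finite order. We then change the ambient manifold twice.

First we remove the unwanted components. We construct a Grassmannian bundle over $X$ to which both involutions lift, in such a way that the lift of $\tau_i$ has fixed points over $L_i$ and over no other component of $\Fix(\tau_i)$. Passing to this bundle multiplies both sides of the desired inequality by the same number.

Next we replace two involutions by one. The mapping torus of $\sigma$, multiplied by a line, has a Hamiltonian circle action. It also has a single anti-symplectic involution, whose fixed locus consists of $\Fix(\tau_0)\times\R$ and $\Fix(\tau_1)\times\R$. A sequence of symplectic cuts turns it into a closed manifold $Z$ with real locus $Q$. If $C=\Fix(\tau_0)\cap\Fix(\tau_1)$, then the circle-fixed points in $Q$ form two copies of $C$ and a remainder $D$, and Smith theory gives $b(Q)\geq 2b(C)+b(D)$. We find a Hamiltonian image of $Q$ which meets $Q$ in the same remainder $D$ and in two copies of $\phi(\Fix(\tau_0))\cap\Fix(\tau_1)$. A Morse--Bott form of \eqref{eq:AG} then proves the theorem, because $b(D)$ cancels.

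\subsection{Outlook}
We do not treat geometrically bounded noncompact manifolds, which lie between Theorems \ref{thm:main} and \ref{thm:open}. Nor do we separate the intersection points by the homotopy classes of their chords. Without transversality, even the cup-length analogue of \eqref{eq:AG} fails, by an example of Gong \cite{Gong}.

\subsection{Comments on technical difficulties}
Our proof depends on \cite{BSWX}, and through it on the foundations in \cite{BX}. It requires no new virtual construction. Corollary \ref{cor:comp} uses only the numerical statement \eqref{eq:AG}. For two different involutions we need more, because $D$ need not carry a perfect Morse function. We therefore use three properties of the chain complex of \cite{BSWX}, stated in Theorem \ref{thm:input}, and compute the relevant low-energy part of its differential.

\subsection{Outline}
Part I is geometric. Section \ref{sec:prelim} fixes notation and states the Morse--Bott inequality. Section \ref{sec:cut} constructs $Z$, and Section \ref{sec:whole} treats whole fixed loci. Section \ref{sec:comp} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:open} proves Theorem \ref{thm:open}. Part II, consisting of Sections \ref{sec:tate} and \ref{sec:MB}, proves the Morse--Bott inequality.

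\section*{Part I.}

\section{Clean intersections and circle actions}\label{sec:prelim}

Our convention is $\omega(X_H,\cdot)=-dH$, so $X_H=J\nabla H$ for a compatible $J$. The flow of $H$ is $\phi_H^t$. Components of a submanifold may have different dimensions.

\subsection{Clean intersections}
The fixed sets of two isometries meet cleanly, as one sees in exponential coordinates. The next lemma is standard; compare \cite{Poz}.

\begin{lemma}\label{lem:clean}
Let $P,P'$ be closed Lagrangians in a closed symplectic manifold, meeting cleanly along $D$, and let $f$ be a smooth function.
\begin{enumerate}
\item Any given neighborhood of $\Crit(f|_D)$ contains $\phi_f^\delta(P)\cap P'$ for all small $\delta>0$.
\item If $f|_D$ is Morse, then for small $\delta>0$ this intersection is transverse and has $\#\Crit(f|_D)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point of $D$, choose Darboux coordinates $(x',x'',y',y'')$ with $P=\{y'=y''=0\}$ and $P'=\{x''=y'=0\}$. After dividing the $y'$-equation by $\delta$, the condition $\phi_f^\delta(x,0)\in P'$ reads
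\[
x''+O(\delta)=0,\qquad \partial_{x'}f(x,0)+O(\delta)=0,
\]
where the errors are $O(\delta)$ in $C^1$. Both claims follow from compactness and the implicit function theorem.
\end{proof}

\subsection{Real circle spaces}

\begin{defn}
A \textbf{real circle space} $(M,\Omega,\tau,\mu)$ is a symplectic manifold with an anti-symplectic involution $\tau$ and a $\tau$-invariant function $\mu$ whose flow $R_s=\phi_\mu^s$ satisfies $R_1=\mathrm{id}$.
\end{defn}

Then $\tau R_s=R_{-s}\tau$, so $S^1=\R/\Z$ and $\tau$ generate an action of $O(2)$. The polar decomposition for an invariant metric gives a compatible almost complex structure which is preserved by $S^1$ and reversed by $\tau$. We call such a structure \textbf{adapted}.

\begin{lemma}[Duistermaat \cite{Dui}]\label{lem:smith}
Let $M$ be a closed real circle space and $Q=\Fix(\tau)$. Then $b(Q)\geq b(Q\cap M^{S^1})$.
\end{lemma}

\begin{proof}
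Put $Q_j=Q\cap\Fix(R_{2^{-j}})$. The map $R_{2^{-j-1}}$ is an involution of $Q_j$ with fixed set $Q_{j+1}$, so $b(Q_j)\geq b(Q_{j+1})$ by Smith's inequality. Now $Q_0=Q$, and $Q_j=Q\cap M^{S^1}$ for large $j$.
\end{proof}

The following Morse--Bott inequality is proved in Part II. For $B=\varnothing$ it is \eqref{eq:AG}.

\begin{prop}\label{prop:MB}
Let $(Z,\Omega,\tau,\mu)$ be a closed real circle space and $Q=\Fix(\tau)$. Let $B$ be a $\tau$-invariant union of components of $Z^{S^1}$, and let $s>0$ satisfy $s|w|<1$ for every weight $w$ of the action along $B$. Let $\kappa$ be generated by a Hamiltonian supported in $Z\setminus B$, and put $\Phi=\kappa\circ R_{s/2}$. If $\Phi(Q)$ is transverse to $Q$ outside $B$, then
\[
\#\big((\Phi(Q)\cap Q)\setminus B\big)\geq b(Q)-b(Q\cap B).
\]
\end{prop}

\section{Closing up the mapping torus}\label{sec:cut}

\subsection{Lowering the isotropy}
Cutting along a level with nontrivial finite stabilizers would in general produce an orbifold. To stay among manifolds we remove the stabilizers one order at a time. We use Lerman's cut \cite{Ler} for an auxiliary circle action, an idea taken from the resolution procedure of Niederkr\"uger and Pasquotto \cite{NP}.

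\begin{lemma}\label{lem:cut}
Let $M$ be a real circle space with $\mu:M\to(a_0,a_1)$ proper, and let $a_0<c<a_1$. Suppose that all stabilizers over $(c,a_1)$ have order at most $k$. Let $S\subset\mu^{-1}(c,a_1)$ be the set of points with stabilizer $\Z/k$. Then there are $c<c'<a_1'<a_1$ and a real circle space $M'$ with $\mu:M'\to(a_0,a_1')$ proper, such that:
\begin{enumerate}
\item $M'$ coincides with $M$ over $(a_0,c')$.
\item The closure of $S\cap\{\mu<c'\}$ in $\mu^{-1}(c,a_1')\subset M'$ is the symplectic cut of $S$ at $c'$. Its part at level $c'$ is fixed by $S^1$, with normal weights in $\{-k,1,\dots,k-1\}$.
\item Every other point over $[c',a_1')$ has a stabilizer of order less than $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ is the fixed set of $R_{1/k}$ over $(c,a_1)$, so it is an $O(2)$-invariant symplectic submanifold. For an adapted almost complex structure, its normal bundle splits as $\mathcal N=\bigoplus_{j=1}^{k-1}\mathcal N_j$, where $R_{1/k}$ acts on $\mathcal N_j$ by $e^{2\pi ij/k}$. Since $\tau$ is antilinear and inverts $R_{1/k}$, it preserves each $\mathcal N_j$. Let $R'_s$ act on the fibers of $\mathcal N_j$ by $e^{2\pi ijs}$. This circle action commutes with $R$ and is inverted by $\tau$.

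Pull $\Omega$ back to $\mathcal N$ by the exponential map and average it over $R'$. The result agrees with $\Omega$ on $T\mathcal N|_S$, is preserved by $R$, and is reversed by $\tau$. By the equivariant Moser argument, there is an $O(2)$-equivariant tubular neighborhood of $S$ in which $R'$ preserves $\Omega$. There $R'$ has a unique Hamiltonian $\rho$ vanishing on $S$, and
\[
\rho(v)=\pi\sum_j j|v_j|^2+O(|v|^3).
\]
By uniqueness $\rho$ is $O(2)$-invariant. In particular $\{\rho,\mu\}=0$. Shrink the neighborhood so that $\rho>0$ off $S$.

Fix $c'\in(c,a_1)$. For small $\eta>0$, the set $U=\{\rho<2\eta,\ |\mu-c'|<\eta\}$ is relatively compact in the tubular neighborhood. Put $a_1'=c'+\eta$, and on $U$ put
\[
\nu=(\mu-\rho-c')/k.
\]
Its flow $\phi_\nu^r=R_{r/k}R'_{-r/k}$ has period $1$. This circle action is free, because it covers the free action $r\mapsto R_{r/k}$ on $S$. On $\{\nu\geq0\}$ we have $\rho<\eta$ and $\mu\geq c'$, so this set is closed in $\mu^{-1}(a_0,a_1')$.

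Define $M'$ by deleting $\{\nu>0\}$ from $\mu^{-1}(a_0,a_1')$ and collapsing the $\nu$-orbits in $\{\nu=0\}$. In other words, replace $U$ by the symplectic manifold
\[
\{(x,z)\in U\times\C:\ \nu(x)+\pi|z|^2=0\}/S^1 .
\]
The function $\mu$ descends and remains proper. The involution extends by $[x,z]\mapsto[\tau x,\bar z]$. Property (1) is clear, and the circle action is
\begin{equation}\label{eq:cutaction}
R_s[x,z]=[R'_sx,\ e^{-2\pi iks}z].
\end{equation}
The points $[x,z]$ with $x\in S$ form the cut of $S\cap U$, and \eqref{eq:cutaction} gives the weights in (2).

For (3), a point over $[c',a_1')$ outside $\{\nu\geq0\}$ is not in $S$, and it keeps its old stabilizer. It remains to consider $[x,0]$ with $x\notin S$. It is fixed by $R_s$ exactly when $R'_sx=\phi_\nu^r(x)$ for some $r$. Projecting to $S$ gives $r\in\Z$, hence $R'_sx=x$. So the order of the stabilizer divides some $j\leq k-1$.
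\end{proof}

When $k=1$, the manifold $M'$ is empty above $c'$, so the upper end has been closed.

\subsection{The manifold $Z$}\label{subsec:Z}
Let $\tau_0,\tau_1$ be anti-symplectic involutions of a closed manifold $(X,\omega)$ such that $\sigma=\tau_1\tau_0$ has finite order $m$. Write
\[
F_i=\Fix(\tau_i),\qquad F=\Fix(\sigma),\qquad C=F_0\cap F_1=F_0\cap F.
\]
Consider
\[
M=(X\times\R^2)\big/\big((x,q,p)\sim(\sigma x,q+1,p)\big),\qquad \Omega=\omega+dp\wedge dq.
\]
Since $\tau_0\sigma\tau_0=\sigma^{-1}$, the map $\tau(x,q,p)=(\tau_0x,-q,p)$ descends to $M$. With $\mu=mp$, so that $R_s(x,q,p)=(x,q+ms,p)$, we obtain a real circle space. The function $\mu$ is proper and all stabilizers lie in $\Z/m$. The fixed locus of $\tau$ is
\begin{equation}\label{eq:real}
\big(F_0\times\{0\}\times\R\big)\ \sqcup\ \big(F_1\times\{\tfrac12\}\times\R\big).
\end{equation}

Given $\ell>0$, apply Lemma \ref{lem:cut} above $p=\ell$ for $k=m,m-1,\dots,1$ in turn. Do the same below $p=-\ell$, using $-\mu$. The result is a closed real circle space $Z$ which contains a neighborhood in $M$ of the \textbf{neck} $\{|p|\leq\ell\}$. Let $Q$ be its real locus, and let $B$ be the union of the fixed submanifolds created at the steps with $k<m$. Lemma \ref{lem:cut} shows that all weights along $B$ satisfy $|w|<m$, and that
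\[
\Fix(R_{1/m})=\Sigma\sqcup B,\qquad \Sigma\cong F\times S^2 .
\]
Here $\Sigma$ is $F\times(\R/\Z)\times\R$, cut at two levels. On $\Sigma$ the circle rotates $S^2$, and $\tau$ acts by $\tau_0$ times the reflection $q\mapsto-q$. Hence $Q\cap\Sigma=C\times\Gamma$, where the circle $\Gamma\subset S^2$ is the union of the meridians $q=0$ and $q=\frac12$. The $S^1$-fixed points in $Q\cap\Sigma$ are the copies of $C$ at the two poles. Lemma \ref{lem:smith} therefore gives
\begin{equation}\label{eq:betti}
b(Q)\geq 2b(C)+b(Q\cap B).
\end{equation}

\section{The inequality for whole fixed loci}\label{sec:whole}

\begin{prop}\label{prop:whole}
Theorem \ref{thm:main} holds if $\tau_1\tau_0$ has finite order and $L_i=\Fix(\tau_i)$ for $i=0,1$.
\end{prop}

\begin{proof}
Keep the notation of Section \ref{subsec:Z} and let $N=\#(\phi(F_0)\cap F_1)$. Put
\[
(P_0,P_0',\psi_0)=(\tau_0F_1,\ F_0,\ \tau_0\phi^{-1}\tau_0),\qquad (P_1,P_1',\psi_1)=(F_0,\ F_1,\ \phi).
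\]
For $j=0,1$, the map $\psi_j$ is generated by a Hamiltonian $K^j_t$, and $\psi_j(P_j)$ meets $P_j'$ transversely in $N$ points.

Choose a compactly supported $\beta:\R\to[0,1]$, equal to $1$ on $[-2,2]$, with $|\beta'|\max|K^j|<\frac1{20}$ for both $j$. Choose a compactly supported even function $v$ such that $pv'(p)\geq0$ and $|v'|\leq\frac1{20}$, with $|v'|=\frac1{20}$ on the support of $\beta'$. Take $\ell$ so large that both functions are supported in $(-\ell,\ell)$, and construct $Z$ for this $\ell$.

\emph{Step 1: rotation.} The Lagrangian $Q'=R_{1/2m}(Q)$ is the fixed locus of $R_{1/m}\tau$. It therefore meets $Q$ cleanly along
\[
Q\cap\Fix(R_{1/m})=(C\times\Gamma)\sqcup(Q\cap B).
\]
Consider the two disjoint subsets $Z_j=X\times\{|q-\frac j2|\leq\frac15\}\times[-\ell,\ell]$ of the neck. By \eqref{eq:real} and the identity $\sigma^{-1}F_1=\tau_0F_1$, the parts of $Q'$ and $Q$ in the neck are respectively
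\[
\bigsqcup_{j=0,1} P_j\times\{\tfrac j2\}\times[-\ell,\ell]\qquad\text{and}\qquad \bigsqcup_{j=0,1} P'_j\times\{\tfrac j2\}\times[-\ell,\ell].
\]

\emph{Step 2: moving the intersection into the neck.} Choose $f:Z\to\R$, supported away from $B$, with $f=\frac12p^2$ near $Z_1$ and $f=\ell^2+1-\frac12p^2$ near $Z_0$. We also require $f|_{C\times\Gamma}$ to be pulled back from a function on $\Gamma$ whose only critical points are the two points with $p=0$. This is possible because the values on $Z_1$ are smaller than those on $Z_0$.

By Lemma \ref{lem:clean}(1), for small $\delta>0$ the intersection $\phi_f^\delta(Q')\cap Q$ consists of $Q\cap B$ and of points of the neck. We also assume $\delta\ell<\frac1{20}$. With $e_0=-1$ and $e_1=1$, the part of $\phi_f^\delta(Q')$ in the neck is the union of the sets $P_j\times\{q=\frac j2+e_j\delta p\}$.

\emph{Step 3: inserting $\phi$.} Let $\kappa_1$ be the time-one map of a Hamiltonian which is supported in the interior of $Z_0\cup Z_1$ and equals
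\[
e_jv(p)+\beta(p)K^j_t(x)\qquad\text{for } |q-\tfrac j2|\leq\tfrac3{20}.
\]
Put $\kappa=\kappa_1\phi_f^\delta$. Take a point $(x,\frac j2,p)$ of $Q'$ in the neck, and let $x(t)$ be the trajectory of $x$ under $\beta(p)K^j_t$. Then $\kappa$ sends this point to $(x(1),\frac j2+\Delta,p)$, where
\[
\Delta=e_j\big(\delta p+v'(p)\big)+\beta'(p)\int_0^1K^j_t(x(t))\,dt .
\]
The displacement in $q$ stays below $\frac3{20}$ at all times, which justifies the formula.

If $p\neq0$, then $\Delta\neq0$. Indeed, the first term is nonzero, and it dominates the second wherever $\beta'\neq0$. Near $p=0$, the Lagrangian $\kappa(Q')\cap Z_j$ is the product of $\psi_j(P_j)$ with the curve $q=\frac j2+e_j(\delta p+v'(p))$. This curve is transverse to $\{q=\frac j2\}$, since $v''(0)\geq0$. Outside the neck $\kappa_1$ is the identity. Hence $\kappa(Q')$ meets $Q$ outside $B$ in exactly $2N$ points, all transverse.

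Proposition \ref{prop:MB} with $s=1/m$, followed by \eqref{eq:betti}, gives
\[
2N\geq b(Q)-b(Q\cap B)\geq 2b(C).\qedhere
\]
\end{proof}

\section{Selecting components}\label{sec:comp}

Both sides of the inequality in Theorem \ref{thm:main} are additive over pairs of components. We may thus assume that $L_0$ and $L_1$ are connected, that $\dim X=2n>0$, and that
\[
C:=L_0\cap L_1\neq\varnothing .
\]
We continue to write $F_i=\Fix(\tau_i)$. Until Section \ref{subsec:conclude}, we also assume that the group $G$ generated by $\tau_0,\tau_1$ is finite. It fixes $C$ pointwise. Define $\chi:G\to\{\pm1\}$ by $g^*\omega=\chi(g)\omega$.

\subsection{A bundle which detects the components}

\begin{lemma}\label{lem:bundle}
There is a $G$-equivariant Hermitian vector bundle $W\to X$, on which $G$ acts complex linearly, such that:
\begin{enumerate}
\item $W|_C\cong C\times\C[G]^r$ equivariantly, for some $r\geq1$;
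\item for $y\in F_i$, the trace of $\tau_i$ on $W_y$ vanishes if and only if $y\in L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the difference construction of \cite{ABS}. Fix $i$, put $G_i=\{1,\tau_i\}$, and let $\mathcal N$ be the normal bundle of $F_i'=F_i\setminus L_i$. Let $E^+$ and $E^-$ be the even and odd parts of $\bigwedge\mathcal N\otimes\C$, on which $\tau_i$ acts by $+1$ and $-1$. Choose a $G_i$-bundle $E'$ over $F_i'$ with $E^-\oplus E'\cong F_i'\times\C[G_i]^{r_i}$, where $r_i\geq1$.

Pull these bundles back to a tubular neighborhood of $F_i'$. Away from $F_i'$, Clifford multiplication by the normal vector is an equivariant isomorphism $E^+\to E^-$. Use it to glue $E^+\oplus E'$ to the trivial bundle with fiber $\C[G_i]^{r_i}$ over $X\setminus F_i'$. This gives a $G_i$-bundle $V_i\to X$ on which $\tau_i$ has trace $2^n$ along $F_i'$ and trace $0$ along $L_i$.

Let $W=\Ind V_0\oplus\Ind V_1$, where $(\Ind V_i)_y=\bigoplus_{gG_i\in G/G_i}(V_i)_{g^{-1}y}$, and choose an invariant metric. Each $V_i$ is equivariantly trivial over $C$, and induction takes the regular representation to the regular representation. This proves (1). For $y\in F_j$,
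\[
\tr(\tau_j|W_y)=\sum_{i=0,1}\ \sum_{\substack{gG_i\in G/G_i\\ g^{-1}\tau_jg=\tau_i}}\tr\big(\tau_i\,|\,(V_i)_{g^{-1}y}\big).
\]
All terms are nonnegative, and the term with $i=j$, $g=1$ is positive if $y\notin L_j$. On the connected set $L_j$ the trace is constant, and it vanishes on $C$ by (1).
\end{proof}

\subsection{The Grassmannian bundle}
For a Hermitian space $V$ of even dimension, let $Y(V)$ be the set of traceless unitary involutions $A$ of $V$. This is the Grassmannian of subspaces of half dimension. On $Y=Y(\C[G]^r)$ we let $G$ act by
\begin{equation}\label{eq:action}
g\cdot A=\chi(g)\,gAg^{-1}.
\end{equation}
Each $\tau_i$ acts as an anti-symplectic isometry for the standard K\"ahler structure.

\begin{lemma}\label{lem:fiber}
The fixed set $Y^G$ is nonempty and has a Morse function with $b(Y^G)$ critical points.
\end{lemma}

\begin{proof}
The points of $Y^G$ are the unitary involutions with $gA=\chi(g)Ag$ for all $g$. They are automatically traceless. Such an $A$ exchanges the isotypic summands of the irreducible representations $\varrho$ and $\varrho\otimes\chi$, which have the same multiplicity $k=r\dim\varrho$.

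If $\varrho\not\cong\varrho\otimes\chi$, the choices of $A$ on this pair of summands form a copy of $U(k)$. If $\varrho\cong\varrho\otimes\chi$, Schur's lemma gives a unitary involution $a$ of $\varrho$ with $ga=\chi(g)ag$. The choices on this summand are then $a\otimes A'$, with $A'$ any unitary involution of $\C^k$.

So $Y^G$ is a nonempty disjoint union of products of unitary groups and complex Grassmannians. These have $\F_2$-perfect Morse functions; see \cite{Fra}.
\end{proof}

Let $\pi:\wh X\to X$ be the bundle with fibers $Y(W_y)$, with $G$ acting by \eqref{eq:action}. Choose a $G$-invariant unitary connection on $W$. The bundle $\pi^*W$ splits into the $\pm1$-eigenbundles $W_\pm$ of $A$. Let $\alpha=c_1(W_-)-c_1(W_+)$ be the difference of the Chern forms of the projected connections. This is a coupling form in the sense of \cite{GLS}: it is closed, it restricts to a standard K\"ahler form on each fiber, and the horizontal spaces of the connection are $\alpha$-orthogonal to the fibers. Elements with $\chi(g)=-1$ exchange $W_+$ and $W_-$, so $g^*\alpha=\chi(g)\alpha$. Hence, for small $\eps>0$, the form
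\[
\Omega_\eps=\pi^*\omega+\eps\alpha
\]
is symplectic, and the lifts $\wh\tau_i$ are anti-symplectic involutions.

A point $(y,A)$ is fixed by $\wh\tau_i$ exactly when $y\in F_i$ and $A$ exchanges the two eigenspaces of $\tau_i$ on $W_y$. Such an $A$ exists exactly when $\tr(\tau_i|W_y)=0$. By Lemma \ref{lem:bundle}, the \emph{whole} fixed locus $\wh L_i=\Fix(\wh\tau_i)$ is a fiber bundle over $L_i$, and
\begin{equation}\label{eq:product}
\wh L_0\cap\wh L_1\cong C\times Y^G .
\end{equation}

\begin{lemma}\label{lem:lift}
Suppose that $\phi(L_0)$ meets $L_1$ transversely in $N$ points. For small $\eps$ there is a Hamiltonian diffeomorphism $\wh\phi_\eps$ of $(\wh X,\Omega_\eps)$ such that $\wh\phi_\eps(\wh L_0)$ meets $\wh L_1$ transversely in $N\,b(Y^G)$ points.
\end{lemma}

\begin{proof}
Let $K_t$ generate $\phi$, and let $\Pi:\wh X\to\wh X$ be parallel transport along its trajectories. Fix $y\in\phi(L_0)\cap L_1$, and identify $W_y$ unitarily with $\C[G]^r$ so that the actions of $\tau_1$ agree. The fiber of $\wh L_1$ over $y$ becomes $Y^{\tau_1}$. The fiber of $\Pi(\wh L_0)$ becomes the set of those $A$ which anticommute with a certain traceless unitary involution.

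That involution is conjugate to $\tau_0$ under the unitary group, which is connected and acts on $Y$ by Hamiltonian diffeomorphisms. So the second fiber is Hamiltonian isotopic to $Y^{\tau_0}$, which meets $Y^{\tau_1}$ cleanly along $Y^G$. By Lemmas \ref{lem:fiber} and \ref{lem:clean}(2), some Hamiltonian on $\pi^{-1}(y)$ makes the two fibers meet transversely in $b(Y^G)$ points.

Extend these $N$ Hamiltonians to a function $k_t$ on $\wh X$, and let $\Psi$ be the time-one map of its fiberwise Hamiltonian flow. Then $\Psi\Pi(\wh L_0)$ meets $\wh L_1$ in $N\,b(Y^G)$ points. The intersection is transverse, because it is so in the base and in the fibers.

The form $\Omega_\eps$ is $\eps\alpha$ on vertical vectors, is $\omega+O(\eps)$ on horizontal vectors, and has no mixed terms. As $\eps\to0$, the Hamiltonian vector field of $K_t\circ\pi$ therefore converges smoothly to the horizontal lift of $X_{K_t}$. Likewise, that of $\eps k_t$ converges to the fiberwise Hamiltonian vector field of $k_t$. Thus $\wh\phi_\eps=\phi^1_{\eps k}\circ\phi^1_{K\circ\pi}$ converges to $\Psi\Pi$ in $C^1$, and the lemma follows from the stability of transverse intersections.
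\end{proof}

Proposition \ref{prop:whole} for $\wh X$, together with \eqref{eq:product}, gives $N\,b(Y^G)\geq b(C)\,b(Y^G)$. As $b(Y^G)>0$, Theorem \ref{thm:main} follows when $G$ is finite. If $\tau_0=\tau_1$, then \eqref{eq:AG} can be used here in place of Proposition \ref{prop:whole}.

\subsection{Concluding the proof}\label{subsec:conclude}
In general, let $\mathcal A$ be the closure of the group generated by $\sigma=\tau_1\tau_0$ in the isometry group of the common metric. It is a compact abelian Lie group of symplectomorphisms, and each $\tau_i$ conjugates its elements to their inverses. Only finitely many subgroups of $\mathcal A$ occur as stabilizers of points of $X$, and the proper ones do not contain $\sigma$.

Elements of finite order are dense in $\mathcal A$, and squaring is a local diffeomorphism at the identity. So there are $a\in\mathcal A$, arbitrarily close to the identity, such that $\sigma'=a^2\sigma$ has finite order and lies in no proper stabilizer. Then $\Fix(\sigma')=X^{\mathcal A}=\Fix(\sigma)$.

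The anti-symplectic involution $\tau_1'=a\tau_1a^{-1}=a^2\tau_1$ satisfies $\tau_1'\tau_0=\sigma'$, and $aL_1$ is a component of its fixed locus. Both $L_0\cap aL_1$ and $L_0\cap L_1$ lie in $X^{\mathcal A}$, where $a$ acts trivially, so they are equal. By transversality and the finite case, for $a$ close to the identity,
\[
\#(\phi(L_0)\cap L_1)=\#(\phi(L_0)\cap aL_1)\geq b(L_0\cap aL_1)=b(L_0\cap L_1).
\]
This proves Theorem \ref{thm:main}, given Proposition \ref{prop:MB}. \qed

\section{A displaceable real torus}\label{sec:open}

We prove Theorem \ref{thm:open}. The construction is inspired by the extended probes of Abreu, Borman and McDuff \cite{ABM}.

Let $\mathbb A=\{z\in\C:\frac12<|z|^2<\frac32\}$. Let $\iota$ be the anti-symplectic involution of $\mathbb A$ which preserves $\arg z$ and sends $|z|^2$ to $2-|z|^2$. Give $(\R/\Z)\times\R\times\C$ the form $dp\wedge dq+\omega_\C$, and put
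\[
M_0=(\R/\Z)\times\R\times\mathbb A,\qquad \tau(q,p,z)=(q,-p,\iota z).
\]
The fixed locus of $\tau$ is the torus $L=\{p=0,\ |z|=1\}$.

The translate $\mathbb A+3$ is disjoint from $\mathbb A$. Let $M_+$ be the symplectic manifold obtained from
\[
(\R/\Z)\times\Big(\big((0,\infty)\times\mathbb A\big)\cup\big((1,2)\times\C\big)\cup\big((1,3]\times(\mathbb A+3)\big)\Big)
\]
by collapsing the $q$-circles in the boundary $\{p=3,\ z\in\mathbb A+3\}$. Let $M_-$ be a copy of $M_+$ with the opposite form. Glue $M_+$ to $M_0$ along $M_0\cap\{p>0\}$ by the identity, and glue $M_-$ along $M_0\cap\{p<0\}$ by $\tau$. Call the result $M$.

The function $p$ extends continuously to $M$. The open sets $\{p>0\}=M_+$, $\{p<0\}=M_-$ and $\{|p|<1\}\subset M_0$ are Hausdorff, so $M$ is Hausdorff. The involution $\tau$ extends to $M$ by exchanging $M_+$ and $M_-$, and its fixed locus is still $L$.

Choose $\beta(p)$ with $\beta=0$ for $p\leq\frac43$ and $\beta=1$ for $p\geq\frac53$. Let $k$ be a real linear function on $\C$ with flow $z\mapsto z+3t$. The time-one map of $\beta(p)k(z)$ is
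\[
(q,p,z)\mapsto\big(q+\beta'(p)k(z),\ p,\ z+3\beta(p)\big).
\]
Restrict it to $(\R/\Z)\times(-\infty,3]\times\mathbb A$. The part with $p\leq\frac43$ goes into $M_0$, and the part with $p>1$ goes into the set defining $M_+$. Near $p=3$ the map is translation by $3$ in $z$, so it descends to the cuts.

The cut of $(\R/\Z)\times(-\infty,3]$ is the standard plane. We have thus obtained a symplectic embedding $\R^2\times\mathbb A\to M$ under which $L$ is the product of a circle in $\R^2$ and the unit circle. A long translation of $\R^2$ displaces this torus. Cutting off its Hamiltonian outside the trace of $L$ proves Theorem \ref{thm:open}. \qed

\section*{Part II.}

\section{The Tate--Floer complex}\label{sec:tate}

Let $\tau$ be an anti-symplectic involution of a closed manifold $(Z,\Omega)$, and let $J$ be a compatible almost complex structure reversed by $\tau$. A $1$-periodic Hamiltonian is \textbf{symmetric} if $H_{-t}=H_t\circ\tau$. Its $1$-periodic orbits are permuted by $\gamma^\dagger(t)=\tau\gamma(-t)$, and we call $\gamma$ symmetric if $\gamma^\dagger=\gamma$. By an observation of G.~Lu \cite[Lemma 2.3]{BSWX}, the map $\gamma\mapsto\gamma(\frac12)$ identifies the symmetric orbits with $\phi_H^{1/2}(\Fix\tau)\cap\Fix\tau$.

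Floer cylinders are the finite energy solutions $u(r,t)$ of
\begin{equation}\label{eq:floer}
\partial_ru+J(\partial_tu-X_H(u))=0 .
\end{equation}
A cylinder is \textbf{regular} if its linearized operator is surjective. A \textbf{stable trajectory} may be broken and may contain sphere bubbles. Let $\Lambda$ be the field of series $\sum a_iT^{\lambda_i}$ with $a_i\in\F_2((\theta))$ and $\lambda_i\to\infty$. The valuation of such a series is its least exponent of $T$.

\begin{thm}[Bai--Shelukhin--Wang--Xu \cite{BSWX}]\label{thm:input}
Let $H$ be symmetric and nondegenerate. Consider the $\Lambda$-vector space with a basis $e_\gamma$ indexed by the contractible $1$-periodic orbits. It carries a differential $d=\sum_{E\geq0}T^Ed_E$, where $d_E$ has entries in $\F_2[[\theta]]$, with the following properties.
\begin{enumerate}
\item The homology of $d$ has dimension at least $b(\Fix\tau)$.
\item We have $d_0e_\gamma=\theta(e_\gamma+e_{\gamma^\dagger})$. For $E>0$, the coefficient of $e_{\gamma'}$ in $d_Ee_\gamma$ vanishes unless there is a stable trajectory of energy $E$ from $\gamma$ to $\gamma'$ or to $(\gamma')^\dagger$.
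\item Let $\gamma,\gamma'$ be symmetric and let $E>0$. Suppose that every stable trajectory of energy $E$ from $\gamma$ to $\gamma'$ consists only of regular cylinders. Then this coefficient is the number modulo $2$ of such trajectories of index one, up to translation.
\end{enumerate}
\end{thm}

We explain where these statements are found. The complex is $\wh{CF}(H)$ of \cite[Sections 3.2 and 5.6]{BSWX}. It is defined by coupling \eqref{eq:floer} to a Morse flow on an infinite-dimensional sphere, with critical points $\mu_\pm^{(k)}$ for $k\in\Z$. Our $e_\gamma$ is the invariant element $(\gamma,\mu_+^{(0)})+(\gamma^\dagger,\mu_-^{(0)})$, for some capping, rescaled by a power of $T$ so that exponents record energy. The coefficient of $\theta^k$ counts coupled trajectories whose Morse part runs from $\mu_+^{(0)}$ to $\mu_\pm^{(k)}$.

Property (1) is \cite[Proposition 3.4 and (2.2)]{BSWX}, established without transversality assumptions in \cite[Section 5.6]{BSWX}. In (2), $d_0$ is the local differential of \cite[Section 3.6]{BSWX}, and the second assertion says that empty moduli spaces contribute nothing. In the situation of (3) the coupled moduli spaces are cut out transversely, so their virtual counts are the classical ones \cite[Section 5.6]{BSWX}. A regular cylinder of index $i\geq1$ lies in a coupled space of dimension $i+k-1$. Hence only $i=1$, $k=0$ contributes.

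\section{Proof of the Morse--Bott inequality}\label{sec:MB}

We use the notation of Proposition \ref{prop:MB}, and put
\[
h=s\mu,\qquad D=Q\cap B,\qquad N=\#\big((\Phi(Q)\cap Q)\setminus B\big).
\]
Fix an adapted $J$ and the associated $O(2)$-invariant metric. Along $B$, the Hessian of $h$ equals $2\pi sw$ on the summand of weight $w$. It is thus nondegenerate in the normal directions and has norm less than $2\pi$. The analysis below adapts the arguments of \cite{SZ,HS,Poz} for small autonomous Hamiltonians.

\subsection{The Hamiltonian}
Choose a small closed invariant tubular neighborhood $U$ of $B$ such that $\Fix(R_s)\cap U=B$ and the Hamiltonian of $\kappa$ vanishes near $U$. Let $\kappa_t$, $t\in[0,\frac12]$, be the isotopy from the identity to $\kappa$, reparametrized to be stationary near both ends. The isotopy $R_{st}R_{-s/2}\kappa_tR_{s/2}$ ends at $\Phi$. Its Hamiltonian $H_t$ equals $h$ near $U$, and also for $t$ near $0$ and $\frac12$. So it extends to a smooth symmetric Hamiltonian $H$.

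The $1$-periodic orbits of $H$ which meet $U$ are the constant orbits in $B$. The others form a compact set, and exactly $N$ of them are symmetric. A small symmetric perturbation supported outside $U$ makes all these other orbits nondegenerate, by the two steps in the proof of \cite[Lemma 2.4]{BSWX}. The first step is supported near the $N$ symmetric orbits. The second is the usual genericity argument near the remaining orbits, which applies because the graphs of $\gamma$ and $\gamma^\dagger$ are disjoint when $\gamma\neq\gamma^\dagger$. By transversality the number $N$ does not change. We keep the name $H$.

Next choose an $O(2)$-invariant function $f$, supported in the interior of $U$, such that:
\begin{enumerate}
\item[(a)] $f|_D$ is Morse--Smale for the induced metric;
\item[(b)] $f|_B$ is Morse, and at its critical points in $D$ its Hessian is positive definite on the normal space $JTD$ of $D$ in $B$.
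\end{enumerate}
To construct $f$, start with a generic function on $D$. Extend it to a tubular neighborhood in $B$ by adding the squared distance to $D$. Extend it further as a generic invariant function on $B\setminus D$, where $\tau$ acts freely. Finally extend it to $Z$ and average over $O(2)$.

Put $H^\eps=H+\eps f$. On $U$ this is the autonomous function $h_\eps=h+\eps f$, whose flow preserves $U$. We need two estimates for small $\eps>0$.

First, $\nabla f$ is tangent to $B$, since it is $S^1$-invariant. Hence $dh(\nabla f)=O(\dist(\cdot,B)^2)$, whereas $|\nabla h|^2\geq c\dist(\cdot,B)^2$ on $U$ for some $c>0$. It follows that
\begin{equation}\label{eq:lyapunov}
dh(\nabla h_\eps)>0\quad\text{on }U\setminus B .
\end{equation}

Second, there is $\lambda<1$, independent of $\eps$, such that every sufficiently short loop $\gamma:\R/\Z\to Z$ sufficiently near $B$ satisfies
\begin{equation}\label{eq:loop}
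\Big|\int_0^1\langle X_{h_\eps}(\gamma),\dot\gamma\rangle\,dt\Big|\leq\lambda\int_0^1|\dot\gamma|^2\,dt .
\end{equation}
To see this, use normal coordinates at a nearby point of $B$. The coefficients of the one-form $\langle X_{h_\eps},\cdot\rangle$ have Lipschitz constant at most $2\pi s\max|w|+o(1)$ on a small ball. Subtracting their values at the mean $\bar\gamma$ of the loop does not change the integral. Now apply Wirtinger's inequality $\|\gamma-\bar\gamma\|_{L^2}\leq\frac1{2\pi}\|\dot\gamma\|_{L^2}$.

As $\eps\to0$, the $1$-periodic orbits of $h_\eps$ in $U$ approach constant loops in $B$ in the $C^1$ topology. By \eqref{eq:loop} they are constant for small $\eps$, and by \eqref{eq:lyapunov} they are the critical points of $f|_B$. At these points $\Hess h_\eps$ is invertible and has norm less than $2\pi$, so they are nondegenerate orbits. Thus $H^\eps$ is symmetric and nondegenerate. Its symmetric orbits are the points of $\Crit(f|_D)$ and $N$ others.

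\subsection{Trajectories of small energy}

\begin{lemma}\label{lem:low}
Fix $E_0>0$. For small $\eps>0$, every stable trajectory of $H^\eps$ which starts at a point of $\Crit(f|_D)$ and has energy in $(0,E_0\eps]$ is a possibly broken negative gradient line of $\eps f|_D$.
\end{lemma}

\begin{proof}
For small $\eps$ there is not enough energy for a sphere bubble. By induction on the number of cylinders, it suffices to treat one cylinder.

Consider cylinders $u_n$ as in the statement, with $\eps_n\to0$. Their energies tend to zero. So every sequence of translates of the $u_n$ has a subsequence converging in $C^\infty_{\rm loc}$ to a $1$-periodic orbit of $H$. The only such orbits in $U$ are the points of $B$, and $u_n$ starts in $B$. By continuity in $r$, both $\dist(u_n,B)$ and $|du_n|$ tend to zero uniformly.

Hence, for small $\eps$, all the loops $u(r,\cdot)$ of such a cylinder $u$ satisfy \eqref{eq:loop}. They bound a continuous family of small discs, so $\int u^*\Omega=0$. Equation \eqref{eq:floer} reads $\partial_tu=J\partial_ru+X_{h_\eps}$. Pairing with $\partial_tu$ and integrating over the cylinder gives
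\[
\int|\partial_tu|^2=\int u^*\Omega+\int\langle X_{h_\eps},\partial_tu\rangle\leq\lambda\int|\partial_tu|^2 .
\]
The integrals are finite, since $u$ converges exponentially to constant orbits. So $\partial_tu=0$, and $u$ is a negative gradient line of $h_\eps$.

Its two ends lie in the same component of $B$, on which $h$ is constant. By \eqref{eq:lyapunov}, the line $u$ lies in $B$. By (b), the unstable manifold in $B$ of a point of $\Crit(f|_D)$ equals its unstable manifold in $D$. Therefore $u$ lies in $D$.
\end{proof}

\begin{lemma}\label{lem:regular}
For small $\eps>0$, every negative gradient line $u$ of $\eps f|_D$ is a regular Floer cylinder. Its index is the difference of the Morse indices of its ends in $D$.
\end{lemma}

\begin{proof}
We have $|\partial_ru|=O(\eps)$. So there is a unitary frame of $TZ$ along $u$ which respects the weight decomposition and has covariant derivative $O(\eps)$. In this frame the linearized operator is
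\[
\partial_r+i\partial_t+S(r),\qquad S(r)=\operatorname{diag}(2\pi sw)+O(\eps).
\]
It preserves the splitting into $t$-independent sections and sections of mean zero in $t$. On the latter, $\partial_r+i\partial_t$ has an inverse of $L^2$-norm $\frac1{2\pi}$, while $\sup\|S\|<2\pi$. So the operator is invertible there.

On $t$-independent sections the operator is $\nabla_r+\Hess h_\eps$. It commutes with $O(2)$, so it preserves the splitting $TD\oplus JTD\oplus\mathcal N$, where $\mathcal N$ is the normal bundle of $B$. On $\mathcal N$ it is an $O(\eps)$ perturbation of an invertible operator with constant coefficients. On $JTD$ it is invertible, because both asymptotic Hessians are positive definite. On $TD$ it is surjective, with the stated index, by (a).
\end{proof}

\subsection{The rank of the differential}
Let $\partial$ be the Morse differential of $f|_D$ over $\F_2$, with entries $\partial_{xy}$. Choose $I,I'\subset\Crit(f|_D)$, each with $\rank\partial$ elements, such that $(\partial_{xy})_{x\in I,\,y\in I'}$ is invertible. Fix
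\[
E_0>\#\Crit(f|_D)\cdot(\max f-\min f),
\]
take $\eps$ small, and let $d$ be the differential of Theorem \ref{thm:input} for $H^\eps$. For $x\in\Crit(f|_D)$, parts (2) and (3) of that theorem and the two lemmas above give
\begin{equation}\label{eq:morse}
de_x\equiv\sum_{y\in\Crit(f|_D)}\partial_{xy}\,T^{\eps(f(x)-f(y))}e_y
\end{equation}
modulo terms of valuation greater than $E_0\eps$.

Let $\mathcal R$ contain one orbit from each pair $\gamma\neq\gamma^\dagger$ of contractible orbits. Consider the minor of $d$ with sources $I\cup\mathcal R$ and targets $I'\cup\mathcal R$. All its entries have nonnegative valuation. By \eqref{eq:morse}, it is block triangular modulo terms of valuation greater than $E_0\eps$. To that accuracy, the block from $I$ to $I'$ has determinant $T^{\eps a}$, where
\[
a=\sum_{x\in I}f(x)-\sum_{y\in I'}f(y)<E_0 .
\]
The block from $\mathcal R$ to $\mathcal R$ is $\theta\cdot\mathrm{Id}$ plus terms of positive valuation, so its determinant has valuation zero. The minor therefore has valuation $\eps a$. In particular it is nonzero, and
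\[
\rank d\geq\rank\partial+\#\mathcal R .
\]

The complex has dimension at most $N+\#\Crit(f|_D)+2\,\#\mathcal R$. Since $d^2=0$, its homology has dimension at most
\[
N+\#\Crit(f|_D)-2\rank\partial=N+b(D).
\]
By Theorem \ref{thm:input}(1), we obtain $b(Q)\leq N+b(D)$. This proves Proposition \ref{prop:MB}, and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
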